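\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathfrak F}
\newcommand{\M}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\begin{document}

\title{Superselection Theory for Subsystems\\ and the Spectrum Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three or more spacetime dimensions, the spectrum condition isolates the
covariant sectors with finite statistics from one another. Hence they are
countable if the vacuum Hilbert space is separable. Those of an observable net
intermediate between a net and its covariant field net are labelled by the dual
of the corresponding compact group, with no hypothesis on infinite statistics or
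separability. In four or more dimensions, infinite statistics cannot occur at
all if translations are generated locally, in a sense modelled on an
energy--momentum density. Without covariance, an intermediate net can have a
strictly larger canonical field net.
\end{abstract}

\section{Introduction}

The charged fields of a local quantum theory can be recovered from its
observables. A net $\A$ satisfying duality and Property B determines a canonical
field net $\F(\A)$ and a compact gauge group whose dual labels the sectors with
finite statistics \cite{DR}. One would like to know that this construction
terminates, so that no new charges appear when some of the fields are promoted
to observables.

The best general answer is due to Conti, Doplicher and Roberts. Consider the
hypothesis
\begin{description}
\item[(H)] every representation satisfying the selection criterion is a direct
sum of irreducibles with finite statistics.
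\end{description}
Let $\B$ be an observable net satisfying duality with
$\A\subset\B\subset\F(\A)$. Theorem 4.1 of \cite{CDR} says that $\B=\F(\A)^L$
for a closed subgroup $L$ of the gauge group. Theorem 4.7 and Corollary 4.8 of
\cite{CDR} say that, if $\A$ acts on a separable Hilbert space and satisfies
(H), then $\B$ satisfies (H), its sectors are labelled by $\hat L$, and
$\F(\B)=\F(\A)$.

Without (H), the last equality was known for theories with finitely many
sectors, by work of Conti and of M\"uger, see \cite{Mu}. The hypothesis itself
fails in low dimensions, see for instance \cite{LX}. In four dimensions,
Fredenhagen \cite{Fr} showed that the sectors of massive particles have finite
statistics, but the general question has stayed open \cite{D}. In the
classification of subsystems, both (H) and the countability of the set of
sectors have had to be assumed \cite{CC}.

The arguments of \cite{CDR} make no use of translations. We shall see that the
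spectrum condition can take over the role of (H).

In Section 2, we show that two covariant sectors with finite statistics coincide
as soon as their covariance cocycles are close on a fixed compact set, a
rigidity reminiscent of Kazhdan's property (T). Countability follows. This was
previously deduced from the split property of the field net, cf.\ \cite{DP}.

In Section 3, we conclude that a compact symmetry group permutes these sectors
with finite orbits. This leads to our first main result, Theorem 3.3: the
covariant sectors of $\B$ with finite statistics are labelled by $\hat L$.
Neither (H) nor separability is needed.

In Section 4, we turn to (H) itself. Our second main result, Theorem 4.4, proves
it in at least four spacetime dimensions under a condition (N), which expresses
that translations are generated by an observable density. This is a condition on
the vacuum net alone. No mass gap, particle structure or covariance of the
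representation is required. Under (N), the full conclusion of
\cite[Theorem 4.7]{CDR} therefore holds for separable theories. We have not been
able to remove (N), so (H) remains open for a general net with the spectrum
condition.

Section 5 shows that some substitute for (H) is necessary: in the setting of
\cite{CDR}, the equality $\F(\B)=\F(\A)$ can fail. An appendix contains two
lemmas which do not involve nets.

\section{Isolation of Sectors}

We work in Minkowski space of dimension $1+s$ with $s\geq2$. We put
$|x|:=|x_0|+|\vec x|$ and $\cO_r:=\{x:|x|<r\}$, and fix a spatial unit vector
$e$. By a {\it vacuum net} we mean a net $\A$ of von Neumann algebras over double
cones, on a Hilbert space $\cH\neq\mathbb C$, with the following properties. It
satisfies duality. It is covariant under a continuous unitary representation $U$
of the translations with spectrum in $\bar V_+$. The invariant vectors are the
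multiples of a unit vector $\Omega$, cyclic for each $\A(\cO)$. We write
$\tau_a:=\Ad U(a)$ and $\omega:=(\Omega,\cdot\,\Omega)$. A vacuum net is
irreducible and has Property B \cite{Bo}.

We recall some facts from \cite{DHR} and \cite{DR}. The representations
satisfying the selection criterion are, up to equivalence, the localized
transportable endomorphisms. These form a tensor category $\Delta_t(\A)$ with
subobjects, direct sums and a permutation symmetry $\varepsilon$, which equals
$I$ on spacelike separated objects. A left inverse of $\rho$ is a unital
positive map $\phi$ of $\A$ with $\phi(\rho(X)Y\rho(X'))=X\phi(Y)X'$. For
irreducible $\rho$, the statistics parameter $\phi(\varepsilon(\rho,\rho))$ is
$0$ or $\pm1/d$ with $d\in\mathbb N$. In the second case $\rho$ has finite
statistics. The finite direct sums of such irreducibles form $\Delta_f(\A)$.

The net $\F(\A)$ is irreducible and has normal commutation relations. Each
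$\rho\in\Delta_f(\A)$ localized in $\cO$ is induced by a unique Hilbert space of
support $I$ in $\F(\A)$, and this space lies in $\F(\A)(\cO)$. Let $\rho$ be
irreducible and let $\psi_1,\dots,\psi_d$ be an orthonormal basis of that space.
Then $\phi=d^{-1}\sum_i\psi_i^*\cdot\psi_i$ is the only left inverse of $\rho$,
and $\omega(\psi_i^*X\psi_j)=\delta_{ij}\,\omega\phi(X)$ for $X\in\A$.
Inequivalent irreducibles correspond to inequivalent representations of the
gauge group.

We call $\rho$ {\it covariant} if there is a continuous unitary representation
$U_\rho$ of the translations with $\Ad U_\rho(a)\circ\rho=\rho\circ\tau_a$.
Nothing is assumed about its spectrum. The {\it covariance cocycle}
$w_a:=U(a)U_\rho(-a)$ intertwines $\rho$ with $\rho_a:=\tau_a\rho\tau_{-a}$ and
satisfies $w_{a+b}=\tau_a(w_b)w_a$. Subobjects of a covariant
$\rho\in\Delta_f(\A)$ are covariant. Indeed, the action $\Ad U_\rho$ on the
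finite--dimensional algebra $(\rho,\rho)$ is implemented by a representation
lying in that algebra, and we may divide $U_\rho$ by it.

Given irreducible covariant $\rho,\rho'\in\Delta_f(\A)$, with cocycles $w,w'$
and left inverses $\phi,\phi'$, we set
$$D(a):=\|w_a-w'_a\|_{\omega\phi}+\|w_a-w'_a\|_{\omega\phi'},$$
where $\|X\|_\chi:=\chi(X^*X)^{1/2}$.

\stat{Theorem 2.1}{There is a compact set $Q$ of translations with the following
property. Let $\A$ be a vacuum net and let $\rho,\rho'$ be irreducible,
covariant and localized in $\cO_1$, with the same statistics parameter $\pm1/d$.
If $D\leq1/(32d^2)$ on $Q$, then $\rho$ and $\rho'$ are equivalent, and each
unitary $u\in(\rho,\rho')$ satisfies $|\omega\phi(u)|^4\geq1/(8d^2)$.}

\pf Let $c_{1/4}$ be the constant of Lemma A.1. Choose $\ell$ with
$c_{1/4}(6/\ell)^{1/4}\leq1/4$ and put
$Q:=\{(t,\vec0):0\leq t\leq\ell\}\cup\{3e\}$.

Take bases $\psi_i,\psi'_j$ as above. Since $w_a\psi_i$ is a basis for $\rho_a$,
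$$\Phi_{ij}(a):=\psi_i^*w_a^*w'_a\psi'_j$$
is a Bose element of $\F(\A)(\cO_1+a)$. Writing $\kappa,\lambda$ for pairs of
indices, we define
$$M_{\kappa\lambda}(a):=\omega(\Phi_\kappa(0)^*\Phi_\lambda(a)),\qquad
N_{\kappa\lambda}(a):=\omega(\Phi_\kappa(0)\Phi_\lambda(a)^*),$$
and consider the continuous function
$W:=\sum_{\kappa,\lambda}M_{\kappa\lambda}N_{\kappa\lambda}$.

We first show that $W$ has positive energy, using pairs of distant charges as in
\cite[II]{DHR}. By the uniqueness of the canonical field net, $\tau_e$ extends
to an automorphism $\beta$ of $\F(\A)$ which acts geometrically and normalizes
the gauge group \cite{DR,BDLR}. Thus $\omega\beta=\omega$. For a local Bose
element $X$, the weak limit points of $\beta^n(X)$ commute with all fields, so
\begin{equation}\label{cl}
\beta^n(X)\to\omega(X)I\quad\text{weakly}.
\end{equation}
There are unitary matrices $g,g'$ with $\beta(\psi_i)=\sum_kw_e\psi_kg_{ki}$ and
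$\beta(\psi'_j)=\sum_kw'_e\psi'_kg'_{kj}$. The cocycle identity gives the matrix
equation
\begin{equation}\label{be}
\beta^n(\Phi(a))=g^{-n}\,\Phi(a+ne)\,g'^{\,n}.
\end{equation}
Now $Z_n:=\sum_\kappa\Phi_\kappa(ne)\Phi_\kappa(0)^*=d\,\phi(w_{ne}^*w'_{ne})$ is
an observable. As $\tau_a\phi\tau_{-a}=\phi(w_a^*\cdot w_a)$, we have
$\tau_a(Z_n)=\sum_\lambda\Phi_\lambda(a+ne)\Phi_\lambda(a)^*$. Let $n\to\infty$
along a subsequence on which $g^n$ and $g'^{\,n}$ tend to $1$. By (\ref{cl}) and
(\ref{be}),
$$\omega(Z_n^*\tau_a(Z_n))=\sum_{\kappa,\lambda}
\omega\big(\Phi_\kappa(0)\Phi_\kappa(ne)^*\Phi_\lambda(a+ne)\Phi_\lambda(a)^*\big)
\longrightarrow W(a).$$
By L\'evy's continuity theorem, $W$ is the Fourier transform of a finite
positive measure $\mu$ on $\bar V_+$.

If $\cO_1+a$ is spacelike to $\cO_1$, locality gives
$N_{\kappa\lambda}(a)=\overline{M_{\kappa\lambda}(a)}$. Hence
\begin{equation}\label{sp}
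W(a)=\sum_{\kappa,\lambda}|M_{\kappa\lambda}(a)|^2
\geq d^{-2}\Big|\sum_\kappa M_{\kappa\kappa}(a)\Big|^2
=|\omega\phi'(w_a^*w'_a)|^2 .
\end{equation}
Taking $a=3e$, we get $W(0)\geq W(3e)\geq(1-D(3e))^2\geq1/4$.

Next, $\sum_\kappa\|\Phi_\kappa(a)\Omega\|^2=
\sum_\kappa\|\Phi_\kappa(a)^*\Omega\|^2=d$, whilst
\begin{align*}
\sum_\kappa\|(\Phi_\kappa(a)-\Phi_\kappa(0))\Omega\|^2
&=d\,\|w_a-w'_a\|^2_{\omega\phi'},\\
\sum_\kappa\|(\Phi_\kappa(a)-\Phi_\kappa(0))^*\Omega\|^2
&=d\,\|w_a-w'_a\|^2_{\omega\phi}.
\end{align*}
The Schwarz inequality yields $|W(0)-W(a)|\leq d^2D(a)$, which is at most
$W(0)/8$ on $Q$. The mean of $1-\cos tp_0$ over $0\leq t\leq\ell$ is at least
$1/2$ when $p_0>2/\ell$, so $\mu(p_0>2/\ell)\leq W(0)/4$. By (\ref{sp}), Lemma
A.1 applies with $r=3$ and gives $\mu(0<p_0\leq2/\ell)\leq W(0)/4$. Therefore
$\mu(\{0\})\geq W(0)/2\geq1/8$.

On the other hand, the Ces\`aro limit of $W(ne)$ is at least $\mu(\{0\})$, and
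(\ref{cl})--(\ref{sp}) show that
$$W(ne)=\sum_{\kappa,\lambda}
|\omega(\Phi_\kappa(0)^*\beta^n(\Phi_\lambda(0)))|^2
\longrightarrow\Big(\sum_{i,j}|\omega(\psi_i^*\psi'_j)|^2\Big)^2 .$$
If $\rho$ and $\rho'$ were inequivalent, this limit would vanish by gauge
invariance. Given a unitary $u\in(\rho,\rho')$, we may take $\psi'_j=u\psi_j$.
The limit is then $d^2|\omega\phi(u)|^4$, completing the proof.

\stat{Corollary 2.2}{A vacuum net on a separable Hilbert space has at most
countably many covariant sectors with finite statistics.}

\pf Otherwise there are uncountably many with the same statistics parameter. We
localize them in $\cO_1$, so that their cocycles take values on $Q$ in a fixed
algebra $\A(\cO_r)$. Let $\delta>0$. The predual of $\A(\cO_r)$ is separable, so
uncountably many of the states $\omega\phi$ lie within $\delta^2$ of one normal
state $\chi$. The continuous functions from $Q$ to the GNS space of $\chi$ form
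a separable space. Hence two of these sectors satisfy
$\|w_a-w'_a\|_\chi\leq\delta$ on $Q$. For them, $D\leq6\delta$ on $Q$,
contradicting Theorem 2.1 when $\delta$ is small.

\section{Sector Structure of Intermediate Nets}

Let $\A$ be a vacuum net. Let $\F$ be the subnet of $\F(\A)$ generated by some
set of sectors closed under products and conjugates, and let $G$ be its gauge
group. We call $\F$ a {\it covariant field net} if $U$ extends to a continuous
representation on $\cH_\F$ which commutes with $G$, acts geometrically on $\F$
and has spectrum in $\bar V_+$. This is the usual situation: Poincar\'e
covariant sectors generate such a net \cite[\S6]{DR}.

Write $\cH_\F=\cH_+\oplus\cH_-$ for the Bose--Fermi grading and $\C$ for the
Bose part of $\F$. Twisted duality for $\F$ makes $\C$ a vacuum net on $\cH_+$
\cite{DHR0,DR}. The group $G$ acts on $\C$ through a compact quotient $K$, by
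automorphisms $\alpha_g=\Ad U(g)$, and $\C^K=\A$. Each irreducible
representation of $K$ is carried by a Hilbert space in each $\C(\cO)$.

We shall use the extension of endomorphisms from \cite[\S2]{CDR}. If
$\sigma\in\Delta_t(\A)$ and $X\in\C(\cO)$, then $\hat\sigma(X):=y^*Xy$, where
$y\in\A$ is any unitary transporting $\sigma$ into $\cO'$. This defines a tensor
functor which is the inclusion on intertwiners and preserves $\varepsilon$ and
finite statistics. It also preserves covariance, since a covariance cocycle for
$\sigma$ is one for $\hat\sigma$. The same applies to any intermediate
observable net in place of $\A$.

\stat{Lemma 3.1}{Let $\rho\in\Delta_f(\C)$ be irreducible and covariant. Let
$\tilde K$ be the group of pairs $(g,V)$, where $g\in K$ and $V$ is a unitary
with $\Ad V\circ\rho=\rho\circ\alpha_g$. Then the image $K_0$ of $\tilde K$ in
$K$ is open, $\tilde K$ is compact when the unitaries carry the strong topology,
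and each $V$ commutes with $U_\rho$.}

\pf We may localize $\rho$ in $\cO_1$. The endomorphism
$\rho^g:=\alpha_g\rho\alpha_g^{-1}$ has cocycle $\alpha_g(w_a)$ and left inverse
$\alpha_g\phi\alpha_g^{-1}$. For the pair $\rho,\rho^g$ we thus have
$$D(a)=\|w_a-\alpha_g(w_a)\|_{\omega\phi}
+\|\alpha_g^{-1}(w_a)-w_a\|_{\omega\phi}.$$
Since $\omega\phi$ is locally normal, this tends to $0$ uniformly on $Q$ as
$g\to1$. Now $(g,V)\in\tilde K$ if and only if $U(g)V^*\in(\rho,\rho^g)$. By
Theorem 2.1, $K_0$ is open and $|\omega\phi(U(g)V^*)|$ is bounded away from $0$
for $g$ near $1$.

Let $\Sigma$ be the set of weak limits of $V_i$, for nets $(g_i,V_i)$ in
$\tilde K$ with $g_i\to1$. Its elements commute with $\rho(\C)$, so they are
scalars. They are bounded away from $0$, because $U(g_i)V_i^*$ lies in
$\C(\cO_1)$, where $\omega\phi$ is normal. Multiplication is separately weakly
continuous, so $\Sigma$ is a semigroup. Hence its elements have modulus $1$ and
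the limits are strong. Since $K_0$ is compact, every net in $\tilde K$ now has a
convergent subnet.

Finally, irreducibility gives $VU_\rho(a)V^*=e^{iq\cdot a}U_\rho(a)$. Here $q$
is a continuous homomorphism from $\tilde K$ to $\mathbb R^{1+s}$, so it
vanishes.\medskip

We can now bring the sectors of $\C$ down to $\A$.

\stat{Theorem 3.2}{Let $\F$ be a covariant field net for $\A$. Every irreducible
covariant $\rho\in\Delta_f(\C)$ is contained in $\hat\sigma$ for some covariant
$\sigma\in\Delta_f(\A)$.}

\pf By Lemma 3.1, the representation $(g,V)\mapsto V$ of $\tilde K$ has a
finite--dimensional subrepresentation $v$. The representation $V\otimes\bar v$
is trivial on the scalars, so it defines a continuous representation $V_0$ of
$K_0$. We induce it to $K$. On the space of functions satisfying
$f(gh)=V_0(h)^{-1}f(g)$, $h\in K_0$, put
\begin{gather*}
(\pi(X)f)(g):=(\rho\alpha_g^{-1}(X)\otimes I)f(g),\qquad
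(V_\pi(g')f)(g):=f(g'^{-1}g),\\
(U_\pi(a)f)(g):=(U_\rho(a)\otimes I)f(g).
\end{gather*}
As $K/K_0$ is finite, $\pi$ is a finite direct sum of representations equivalent
to the $\rho^g$, and it contains $\rho$. The representations $V_\pi$ and $U_\pi$
commute, and they implement $\alpha$ and $\tau$ in $\pi$.

Given a double cone $\cO$, take two spacelike separated double cones
$\cO^{(1)},\cO^{(2)}$ inside it. Realize $\pi$ on $\cH_+$ as an endomorphism
localized in $\cO^{(1)}$. By duality, $u_g:=V_\pi(g)U(g)^*$ is a continuous
cocycle in $\C(\cO^{(1)})$. It commutes with $\C(\cO^{(2)})$, which contains the
isometries required in Lemma A.2. Moreover $\C(\cO)$ is $\sigma$--finite, as
$\Omega$ is separating. So there is a unitary $x\in\C(\cO)$ with
$V_\pi(g)x=xU(g)$.

We have thus found, for each $\cO$, a unitary $J_\cO$ from $\cH_+$ to the space
of $\pi$ such that $\sigma_\cO:=J_\cO^*\pi(\cdot)J_\cO$ is localized in $\cO$ and
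$J_\cO^*V_\pi(g)J_\cO=U(g)$. It follows that $\sigma_\cO$ commutes with
$\alpha$, and so restricts to an endomorphism $\sigma$ of $\A$. The transporters
$J_{\tilde\cO}^*J_\cO$ and the cocycle $U(a)J_\cO^*U_\pi(-a)J_\cO$ commute with
$U(K)$, so they lie in $\A$. Hence $\sigma$ is transportable and covariant, and
$\hat\sigma=\sigma_\cO$.

The algebra $(\sigma,\sigma)\subset(\hat\sigma,\hat\sigma)$ is
finite--dimensional. Let $\sigma_1$ be an irreducible subobject of $\sigma$.
Then $\hat\sigma_1\in\Delta_f(\C)$ has a unique standard left inverse $\phi$,
and $\phi(\varepsilon)^2$ is a nonzero scalar \cite[I]{DHR}. By uniqueness,
$\phi$ commutes with $\alpha$ and restricts to a left inverse of $\sigma_1$.
Thus $\sigma_1$ has finite statistics, completing the proof.

\stat{Theorem 3.3}{Let $\A$ be a vacuum net in spacetime dimension at least
three. Let $\F$ be a covariant field net containing every covariant sector of
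$\A$ with finite statistics. Let $\B=\F^L$ be any intermediate observable net
satisfying duality. Then the covariant sectors of $\B$ with finite statistics
are precisely the sectors occurring in $\cH_\F$, and they are labelled by
$\hat L$.}

\pf The sectors of $\B$ in $\cH_\F$ are labelled by $\hat L$ and have finite
statistics \cite{DHR0,DR}. They are covariant because $U$ commutes with $L$.

Conversely, let $\rho\in\Delta_f(\B)$ be irreducible and covariant. Its
extension $\hat\rho$ to $\C$ is a finite direct sum of covariant irreducibles
with finite statistics. By Theorem 3.2, each of these is contained in some
$\hat\sigma$ with $\sigma\in\Delta_f(\A)$ covariant. By hypothesis, $\sigma$ is
induced by a Hilbert space in $\F$, with basis $\psi_i$ say. Relative locality
shows that the same space induces $\hat\sigma$ on $\C$. So
$\xi\mapsto\bigoplus_i\psi_i^*\xi$ embeds $\hat\sigma$ in a multiple of the
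representation of $\C$ on $\cH_\F$. Hence $\hat\rho$ embeds in such a multiple
too. Restricting $\hat\rho$ to $\B$ and to $\cH_\B$ gives back $\rho$, which
therefore occurs in $\cH_\F$.

\stat{Corollary 3.4}{Suppose that $\F(\A)$ is a covariant field net. Let $\B$ be
an intermediate observable net satisfying duality, whose sectors with finite
statistics are covariant. Then $\F(\B)=\F(\A)$.}

\noindent{\bf Remark} Covariance of the sectors with finite statistics is
automatic under the regularity assumptions of Guido and Longo \cite{GL}.

\section{Absence of Infinite Statistics}

Let $\A$ be a vacuum net. For double cones $\cO$ and $\tilde\cO$, let
$\M(\cO,\tilde\cO)$ be the algebra of operators commuting with $\A(\cO^{(0)})$
for every double cone $\cO^{(0)}$ spacelike to both. It contains the
transporters of any charge between $\cO$ and $\tilde\cO$. By duality, it lies in
the algebra of every double cone containing $\cO\cup\tilde\cO$. Our condition
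reads as follows.

\begin{description}
\item[(N)] There are constants $c\geq2$ and $\eta<1/4$ and, for all large $R$, a
unitary $S_R\in\A(\cO_{cR})$ such that
\begin{description}
\item[a)] $|\omega(S_R)|\geq R^{-\eta}$;
\item[b)] if $\cO_{cR}+x$ and $\cO_{cR}+y$ are spacelike separated and
$|x_0-y_0|\leq R$, then $\tau_x(S_R)\tau_y(S_R)$ implements $\tau_{Re}$ on
$\M(\cO_R+x,\cO_R+y)$.
\end{description}
\end{description}

This is a form of Noether's theorem. If the momentum is the integral of an
observable density, one thinks of $S_R$ as generated by that density, smeared at
scale $R$. The remainder of the integral splits into local pieces spacelike to
the two double cones, and these commute with $\M$. In a dilation covariant
theory, it is enough to have b) and $\omega(S_R)\neq0$ for one value of $R$. For
example, (N) holds in four dimensions for the fixed points of finitely many free
massless scalar fields under a compact group. This follows from the local
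implementers of \cite{BDL} and duality for the free fields \cite{Ar}. We do not
claim to derive (N) from the Wightman axioms for an energy--momentum tensor.

We begin with an estimate which is uniform in the distance between the two
double cones. For $\ell>0$, write
$Z^{[\ell]}:=\ell^{-1}\int_0^\ell\tau_{(t,\vec0)}(Z)\,dt$.

\stat{Lemma 4.1}{Let $s\geq3$ and $0<\gamma<1/2$. There is a constant $C$ such
that, for all $r,\ell,h>0$ and all $Z\in\M(\cO_r,\cO_r+he)$,
$$\|(Z^{[\ell]}-\omega(Z))\Omega\|\leq C(r/\ell)^{\gamma/2}\|Z\|.$$}

\pf We may suppose $Z=Z^*$. Let $\Pi$ be a spatial $2$--plane orthogonal to $e$.
Take $x=(t,(t+3r)n)$, with $t\geq0$ and $n$ a unit vector in $\Pi$. The closures
of $\cO_r$ and $\cO_r+he$ lie in the wedge
$\{\xi:n\cdot\vec\xi+|\xi_0|<3r/2\}$, and their translates by $x$ lie in the
opposite wedge. Every compact subset of a wedge lies in a double cone contained
in that wedge. Hence $Z$ and $\tau_x(Z)$ commute and $\omega(Z\tau_x(Z))$ is
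real. Lemma A.1 therefore applies to the spectral measure $\mu$ of $Z\Omega$. As
the vacuum is unique,
$$\|(Z^{[\ell]}-\omega(Z))\Omega\|^2
\leq\int_{p\neq0}\min\Big(1,\frac{2}{\ell p_0}\Big)^2d\mu
\leq c_\gamma\Big(\frac{6r}{\ell}\Big)^\gamma\|Z\|^2 .$$

The next lemma is a variant of the analysis of left inverses in \cite[I]{DHR}.

\stat{Lemma 4.2}{Let $\rho\in\Delta_t(\A)$ and
$\varepsilon:=\varepsilon(\rho,\rho)$. If $\rho$ has a completely positive left
inverse $\phi$ with $\phi(\varepsilon)\neq0$, then it has an irreducible
subobject with finite statistics.}

\pf The operator $\Lambda:=\phi(\varepsilon)$ is a self--adjoint element of
$(\rho,\rho)$. If $P\in(\rho,\rho)$ is a projection, then $\phi(P)$ is a scalar
and $P=\varepsilon\rho(P)\varepsilon$. The Schwarz inequality gives
$$\phi(P)\geq\phi(\rho(P)\varepsilon)^*\phi(\rho(P)\varepsilon)
=\Lambda P\Lambda .$$
Choose $\delta>0$ so that the spectral projection $E$ of $|\Lambda|$ for
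$[\delta,\infty)$ is nonzero. Every nonzero projection $P\leq E$ in
$(\rho,\rho)$ then has $\phi(P)\geq\delta^2$, so $E(\rho,\rho)E$ is
finite--dimensional. Take a minimal projection $P\leq E$ lying under an
eigenprojection of $\Lambda$, and a local isometry $V$ with $VV^*=P$. The
irreducible subobject $V^*\rho(\cdot)V$ has the left inverse
$\phi(V\cdot V^*)/\phi(P)$. Its statistics parameter is
$V^*\Lambda V/\phi(P)\neq0$.\medskip

It is shown in \cite[II]{DHR} that a covariant sector has finite statistics if a
left inverse leads to a positive energy representation. We need a criterion in
the same spirit which does not presuppose covariance.

\stat{Lemma 4.3}{Let $\rho\in\Delta_t(\A)$ be localized in $\cO_1$. Let $\psi_k$
be unitaries such that, for each local $X$, $\psi_kX\psi_k^*=\rho(X)$ for all
large $k$. If the functions $x\mapsto\omega(\psi_k^*\tau_x(\psi_k))$ converge
locally uniformly, then $\rho$ has an irreducible subobject with finite
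statistics.}

\pf The limit is the Fourier transform of a probability measure on $\bar V_+$.
It is the boundary value of a function holomorphic in the forward tube, so it
cannot vanish on an open set. Choose $x$ where it is nonzero and such that
$\cO_1+x$ is spacelike to $\cO_1$. Put $\sigma:=\rho_x$ and
$\chi_k:=\tau_x(\psi_k)$. All limits below are weak limits along a fixed free
ultrafilter.

Let $T:=\lim\psi_k^*\chi_k$, so that $T\neq0$. Since $\rho$ and $\sigma$
commute, we have, for local $X$ and large $k$,
$$\psi_k^*\chi_k\rho(X)=\psi_k^*\sigma\rho(X)\chi_k
=\psi_k^*\rho\sigma(X)\chi_k=\sigma(X)\psi_k^*\chi_k .$$
Thus $T\in(\rho,\sigma)$, and $T$ is local by duality. As
$\varepsilon(\sigma,\rho)=I$, naturality of the symmetry gives
$T=\rho(T)\varepsilon$, that is, $\varepsilon T^*=\rho(T^*)$. Hence
$$\lim\psi_k^*\,\varepsilon\,T^*\chi_k=T^*T\neq0 .$$
By polarization, there is an $m$ such that $\theta_k:=\psi_k+i^mT^*\chi_k$
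satisfies $\lim\theta_k^*\varepsilon\theta_k\neq0$. For local $X$ and large $k$,
$\theta_kX=\rho(X)\theta_k$. So $\phi_0:=\lim\theta_k^*\cdot\theta_k$ is a
nonzero completely positive map with $\phi_0(\rho(X)Y\rho(X'))=X\phi_0(Y)X'$. It
maps $\A$ into $\A$ by duality, and $\phi_0(I)$ is a positive scalar. Normalize
$\phi_0$ and apply Lemma 4.2.\medskip

We are ready for the main result of this section.

\stat{Theorem 4.4}{Let $\A$ be a vacuum net satisfying {\rm(N)} in spacetime
dimension at least four. Then every representation of $\A$ satisfying the
selection criterion is a direct sum of irreducibles with finite statistics.}

\pf Subobjects exist in $\Delta_t(\A)$. By Zorn's lemma, it therefore suffices
to show that each $\rho\in\Delta_t(\A)$ has an irreducible subobject with finite
statistics. We localize $\rho$ in $\cO_1$. Say that a unitary $\psi$
{\it moves $\rho$ to $y$} if $\psi X\psi^*=\rho(X)$ for all $X\in\A((\cO_1+y)')$.
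In that case $\psi\in\M(\cO_1,\cO_1+y)$.

Take $h_0$ large and define
$$R_k:=h_k/(2c+1),\qquad h_{k+1}:=h_k+R_k,\qquad y_k:=h_ke .$$
The $R_k$ grow geometrically. Choose $\psi_0$ moving $\rho$ to $y_0$ and put
$$\psi_{k+1}:=S'_k\psi_kS_k'^*,\qquad S'_k:=\tau_{y_k}(S_{R_k}).$$
We shall verify the hypotheses of Lemma 4.3. In what follows we drop the index
$k$ from $R,y,S'$ and write $S:=S_R$.

We first prove by induction that $\psi_k$ moves $\rho$ to $y_k$. Let
$X\in\A(\cO)$ with $\cO$ spacelike to $\cO_1+y+Re$. Choose a spatial vector $z$
so large that $\cO_{cR}+z$ is spacelike to $\cO$ and to $\cO_{cR}+y$. Let $\chi$
move $\rho$ to $z$. Then $\chi^*\psi_k\in\M(\cO_1+z,\cO_1+y)$. Also
$\chi S'\chi^*=\rho(S')=S'$, since $S'$ is localized spacelike to $\cO_1$. By
b),
$$\chi^*\psi_{k+1}=S'\chi^*\psi_kS'^*
=\tau_z(S)^*\,\tau_{Re}(\chi^*\psi_k)\,\tau_z(S).$$
All three factors on the right commute with $X$. Hence
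$\psi_{k+1}X\psi_{k+1}^*=\chi X\chi^*=\rho(X)$, as required.

Next we claim that
\begin{equation}\label{co}
\tau_x(S'ZS'^*)=S'\tau_x(Z)S'^*,\qquad
Z\in\M(\cO_r,\cO_r+y),\quad|x|\leq R-r .
\end{equation}
Indeed, $Z$ lies in $\M(\cO_R,\cO_R+y)$ and in $\M(\cO_R,\cO_R+y-x)$. By b),
both $S\tau_y(S)$ and $S\tau_{y-x}(S)$ send $Z$ to $\tau_{Re}(Z)$. So
$\tau_y(S)$ and $\tau_{y-x}(S)$ act in the same way on $Z$. Applying $\tau_x$
gives (\ref{co}).

Now fix $r>1$ and $x$ with $|x|\leq r-1$, and put
$$Z_k:=\psi_k^*\tau_x(\psi_k)\in\M(\cO_r,\cO_r+y_k).$$
Let $k$ be so large that $\ell:=R/2\geq r$. Applying (\ref{co}) to $\psi_k$ gives
$Z_{k+1}=S'Z_kS'^*$. Applying it to $Z_k$ and to time translations then gives
$Z_{k+1}^{[\ell]}S'=S'Z_k^{[\ell]}$. Taking vacuum expectation values,
$$\omega(S)\big(\omega(Z_{k+1})-\omega(Z_k)\big)
=\omega\big(S'(Z_k^{[\ell]}-\omega(Z_k))\big)
-\omega\big((Z_{k+1}^{[\ell]}-\omega(Z_{k+1}))S'\big).$$
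Choose $\gamma>0$ with $2\eta<\gamma<1/2$. By a) and Lemma 4.1, applied to $Z_k$
and $Z_{k+1}^*$,
$$|\omega(Z_{k+1})-\omega(Z_k)|\leq2C(2r)^{\gamma/2}R_k^{\,\eta-\gamma/2}.$$
The right hand side is summable and independent of $x$. Thus
$\omega(\psi_k^*\tau_x(\psi_k))$ converges uniformly for $|x|\leq r-1$, and
Lemma 4.3 completes the proof.\medskip

Combining this with \cite[Theorem 4.7 and Corollary 4.8]{CDR}, as quoted in the
introduction, we obtain the following result.

\stat{Corollary 4.5}{Let $\A$ be as in Theorem 4.4 and act on a separable
Hilbert space. Let $\B=\F(\A)^L$ be an intermediate observable net satisfying
duality. Then every representation of $\B$ satisfying the selection criterion is
a direct sum of sectors with finite statistics, these sectors are labelled by
$\hat L$, and $\F(\B)=\F(\A)$.}

\section{Nets without Covariance}

We now show that duality, Property B and separability do not suffice for
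$\F(\B)=\F(\A)$. The idea is to tensor together infinitely many theories in
which a symmetry looks broken on ever larger regions.

Let $\varphi$ be the free massless scalar field in four dimensions, and split
its Fock space into even and odd parts, $\cH^{\rm ev}\oplus\cH^{\rm odd}$. Let
$\mathfrak b$ be the tensor square of the even subnet, acting on
$\cH^{\rm ev}\otimes\cH^{\rm ev}$, and let $\mathfrak a$ be its fixed points
under the flip. Both are fixed--point nets of two free fields under a finite
group. So they satisfy duality in their vacuum representations, and their local
algebras are factors of type III \cite{HL,DHR0,Ro}.

Choose real test functions $f_k$ of integral $1$ such that every double cone
contains the support of one of them. The operators
$s_k:=\mathrm{sgn}\,\varphi(f_k)$ are odd self--adjoint unitaries. For each $n$,
take a coherent vector $\xi_n$ whose classical field is a large constant on the
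supports of $f_1,\dots,f_n$, so that $\|(s_k-I)\xi_n\|\leq2^{-n}$ for $k\leq n$.
Its even component has norm at least $1/\sqrt2$. Normalizing that component
gives $\Omega_n\in\cH^{\rm ev}$ with
\begin{equation}\label{su}
\sum_n\|(s_js_k-I)\Omega_n\|<\infty\qquad\text{for all }j,k.
\end{equation}

Let $\B:=\bigotimes_n\mathfrak b$ and $\A:=\bigotimes_n\mathfrak a$, the tensor
products being taken along the vectors $\Omega_n\otimes\Omega_n$. These nets act
on separable Hilbert spaces. In an infinite tensor product,
$(\bigotimes M_n)'=\bigotimes M'_n$, as one sees by slicing off the tails. Hence
both nets satisfy duality. Their local algebras are factors of type III, so they
have Property B.

The flips define an action of $K:=\prod_n\mathbb Z_2$ on $\B$ with fixed points
$\A$. The net $\B$ is generated by $\A$ and the copies of the unitaries
$\mathrm{sgn}(\varphi(f_k)^2\otimes I-I\otimes\varphi(f_k)^2)$, which induce
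localized transportable automorphisms of $\A$. So $\B\subset\F(\A)$, and
$\B=\F(\A)^N$ for a closed normal subgroup $N$ of the gauge group $G$ with
$G/N=K$, cf.\ \cite[Theorems 3.5 and 4.1, Lemma 4.2]{CDR}.

\stat{Proposition 5.1}{For these nets, $\F(\B)\neq\F(\A)$.}

\pf By (\ref{su}), $z_{kj}:=\bigotimes_n(s_ks_j\otimes I)$ converges to a
unitary, which lies in $\B(\cO)$ whenever $\cO$ contains both supports. Define
$\rho_k$ on $\B(\cO)$ as $\Ad z_{kj}$, for any $f_j$ supported in $\cO'$. It acts
on each tensor factor as $\Ad(s_k\otimes I)$, so it is a well defined
automorphism of $\B$, localized around the support of $f_k$. Since
$\Ad z_{jk}\circ\rho_k=\rho_j$, it is transportable. It thus defines a sector
with $d=1$.

Let $g\in K$. The restriction of $\alpha_g\rho_k\alpha_g^{-1}$ to the $n$--th
copy of $\mathfrak b$ is a multiple of the representation on
$\cH^{\rm odd}\otimes\cH^{\rm ev}$ or of that on
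$\cH^{\rm ev}\otimes\cH^{\rm odd}$, according to the value of $g_n$. These two
are disjoint, so the sector has an infinite $K$--orbit.

Suppose that $\F(\B)=\F(\A)$. Then our sector would correspond to a character of
$N$ with infinitely many conjugates under $G$. But each character of $N$ occurs
in a finite--dimensional representation of $G$, which then contains all its
conjugates. This is a contradiction.\medskip

In particular, by \cite[Theorem 4.7]{CDR}, this net $\A$ violates (H).

\section{Appendix}

The first lemma is the source of all the rigidity used above. It belongs to the
circle of cluster estimates derived from locality and the spectrum condition,
cf.\ \cite{AHR,Bu}. The relevant feature here is that only the total mass of the
measure enters the bound.

\stat{Lemma A.1}{For $0<\gamma<1/2$ there is a constant $c_\gamma$ with the
following property. Let $\mu$ be a finite positive measure on $\bar V_+$ and
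$W(x):=\int e^{ip\cdot x}d\mu(p)$. Let $r>0$ and let $\Pi$ be a spatial
$2$--plane. Suppose that $W(t,(t+r)n)$ is real for all $t\geq0$ and all unit
vectors $n\in\Pi$. Then
$$\int_{p\neq0}p_0^{-\gamma}\,d\mu\leq c_\gamma\,r^\gamma\,W(0).$$}

\pf Put $u:=p_0-\vec p\cdot n\geq0$ and $\theta:=r\,\vec p\cdot n$. The
hypothesis says that $\int\sin(tu-\theta)\,d\mu=0$ for $t\geq0$. Integrating
against $t^{\gamma-1}e^{-\delta t}dt$, with $\delta>0$, gives
$$\int(\delta^2+u^2)^{-\gamma/2}
\sin\big(\gamma\arctan(u/\delta)-\theta\big)\,d\mu=0 .$$
The point $p=0$ contributes nothing. Dropping $\theta$ changes the sine by at
most $\min(2,|\theta|)\leq2(rp_0)^\gamma$. Hence
$$\int_{p\neq0}(\delta^2+u^2)^{-\gamma/2}
\sin\big(\gamma\arctan(u/\delta)\big)\,d\mu
\leq2r^\gamma\int_{p\neq0}(p_0/u)^\gamma\,d\mu .$$
We average over $n$. If $\vartheta$ is the angle between $n$ and the projection
of $\vec p$ on $\Pi$, then
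$$p_0\big(1-\max(\cos\vartheta,0)\big)\leq u\leq2p_0 .$$
As $\gamma<1/2$, the mean of $(p_0/u)^\gamma$ is bounded by a constant depending
only on $\gamma$. The integrand on the left is nonnegative. As $\delta\to0$, it
tends for almost every $n$ to
$u^{-\gamma}\sin(\pi\gamma/2)\geq(2p_0)^{-\gamma}\sin(\pi\gamma/2)$. Fatou's
lemma completes the proof.\medskip

The second lemma is an instance of the comparison theory for cocycles of Connes
and Takesaki \cite{CT}. We include a proof since our algebras need not be
factors or have separable predual.

\stat{Lemma A.2}{Let $\alpha$ be a continuous action of a compact group $K$ on a
$\sigma$--finite von Neumann algebra $M$. Let $g\mapsto u_g\in M$ be strongly
continuous and unitary, with $u_{gh}=u_g\alpha_g(u_h)$. Suppose that
$M\cap u(K)'$ contains two $\alpha$--invariant isometries with orthogonal
ranges. Suppose that it also contains, for each irreducible representation $v$
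of $K$, isometries $\chi_j$ with orthogonal ranges such that
$\alpha_g(\chi_j)=\sum_i\chi_iv_{ij}(g)$. Then there is a unitary $x\in M$ with
$u_g\alpha_g(x)=x$ for all $g$.}

\pf Let $\mathcal P$ be the fixed--point algebra of $M_2(M)$ under
$\Ad\mathrm{diag}(I,u_g)\circ\alpha_g$, and let $E_1,E_2\in\mathcal P$ be the
diagonal matrix units. Then $E_2\mathcal PE_1$ is the space
$\mathcal X:=\{x\in M:u_g\alpha_g(x)=x\}$. So we must show that $E_1$ and $E_2$
are equivalent in $\mathcal P$. Both are $\sigma$--finite, and the two invariant
isometries make both properly infinite. By \cite[Corollary 6.3.5]{KR}, it
suffices to show that both have central support $I$.

By the Peter--Weyl theorem, a weakly dense subspace of $M$ is spanned by
multiplets $Y_j$ with $u_g\alpha_g(Y_j)=\sum_iY_iv_{ij}(g)$, $v$ irreducible.
For such a multiplet, $x:=\sum_jY_j\chi_j^*$ lies in $\mathcal X$ and
$Y_j=x\chi_j$. Hence the left supports of the elements of $\mathcal X$ have
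supremum $I$, so the central support of $E_1$ dominates $E_2$. The hypotheses
also hold for the action $\Ad u_g\circ\alpha_g$ and its cocycle $u_g^*$, for
which $\mathcal X$ is replaced by $\mathcal X^*$. So the central support of
$E_2$ dominates $E_1$, completing the proof.

\begin{thebibliography}{99}
\bibitem{Ar} H.~Araki, Von Neumann algebras of local observables for free scalar
field, J.\ Math.\ Phys.\ {\bf 5} (1964), 1.
\bibitem{AHR} H.~Araki, K.~Hepp, D.~Ruelle, On the asymptotic behaviour of
Wightman functions in space--like directions, Helv.\ Phys.\ Acta {\bf 35}
(1962), 164.
\bibitem{Bo} H.--J.~Borchers, A remark on a theorem of B.~Misra, Commun.\ Math.\
Phys.\ {\bf 4} (1967), 315.
\bibitem{Bu} D.~Buchholz, Harmonic analysis of local operators, Commun.\ Math.\
Phys.\ {\bf 129} (1990), 631.
\bibitem{BDL} D.~Buchholz, S.~Doplicher, R.~Longo, On Noether's theorem in
quantum field theory, Ann.\ Phys.\ {\bf 170} (1986), 1.
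\bibitem{BDLR} D.~Buchholz, S.~Doplicher, R.~Longo, J.E.~Roberts, Extensions of
automorphisms and gauge symmetries, Commun.\ Math.\ Phys.\ {\bf 155} (1993),
123.
\bibitem{CC} S.~Carpi, R.~Conti, Classification of subsystems for graded--local
nets with trivial superselection structure, Commun.\ Math.\ Phys.\ {\bf 253}
(2005), 423.
\bibitem{CT} A.~Connes, M.~Takesaki, The flow of weights on factors of type III,
T\^ohoku Math.\ J.\ {\bf 29} (1977), 473.
\bibitem{CDR} R.~Conti, S.~Doplicher, J.E.~Roberts, Superselection theory for
subsystems, Commun.\ Math.\ Phys.\ {\bf 218} (2001), 263; math/0001139.
\bibitem{D} S.~Doplicher, The principle of locality. Effectiveness, fate and
challenges, arXiv:0911.5136.
\bibitem{DHR0} S.~Doplicher, R.~Haag, J.E.~Roberts, Fields, observables and
gauge transformations I, Commun.\ Math.\ Phys.\ {\bf 13} (1969), 1.
\bibitem{DHR} S.~Doplicher, R.~Haag, J.E.~Roberts, Local observables and
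particle statistics I, II, Commun.\ Math.\ Phys.\ {\bf 23} (1971), 199;
{\bf 35} (1974), 49.
\bibitem{DP} S.~Doplicher, G.~Piacitelli, Any compact group is a gauge group,
hep-th/0204230.
\bibitem{DR} S.~Doplicher, J.E.~Roberts, Why there is a field algebra with a
compact gauge group describing the superselection structure in particle physics,
Commun.\ Math.\ Phys.\ {\bf 131} (1990), 51.
\bibitem{Fr} K.~Fredenhagen, On the existence of antiparticles, Commun.\ Math.\
Phys.\ {\bf 79} (1981), 141.
\bibitem{GL} D.~Guido, R.~Longo, Relativistic invariance and charge conjugation
in quantum field theory, Commun.\ Math.\ Phys.\ {\bf 148} (1992), 521.
\bibitem{HL} P.D.~Hislop, R.~Longo, Modular structure of the local algebras
associated with the free massless scalar field theory, Commun.\ Math.\ Phys.\
{\bf 84} (1982), 71.
\bibitem{KR} R.V.~Kadison, J.R.~Ringrose, Fundamentals of the Theory of Operator
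Algebras II, Academic Press, 1986.
\bibitem{LX} R.~Longo, F.~Xu, Topological sectors and a dichotomy in conformal
field theory, math/0309366.
\bibitem{Mu} M.~M\"uger, On charged fields with group symmetry and degeneracies
of Verlinde's matrix $S$, hep-th/9705018; Conformal field theory and
Doplicher--Roberts reconstruction, math-ph/0008027.
\bibitem{Ro} J.E.~Roberts, Some applications of dilatation invariance to
structural questions in the theory of local observables, Commun.\ Math.\ Phys.\
{\bf 37} (1974), 273.
\end{thebibliography}

\end{document}
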